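\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[On the universal penalisation theorem]
{On the diffusions for which the universal penalisation theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Najnudel and Nikeghbali proved that if the speed density of a reflected diffusion behaves like a power at infinity, then a large class of penalisations converge, with limits described by a single $\sigma$-finite measure $\cQ$. In this paper we determine all the reflected diffusions for which this is true: it is necessary and sufficient that the speed measure $m$ satisfies $\liminf_{x\to\infty} m([0,Kx])/m([0,x])>1$ for some $K>1$. Under this condition, we extend the theorem to weights which need not be monotone and may depend on the whole path, and we prove convergence in total variation on time intervals of length $o(t)$. When the condition fails, the theorem is already false for a decreasing function of the local time. The same method gives the penalisation theorem, along deterministic times, for every symmetric recurrent L\'evy process with a bounded resolvent density.
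\end{abstract}

\maketitle

\section{Introduction}

The study of penalisations was initiated by Roynette, Vallois and Yor (see \cite{RVY}). One starts from a probability measure $\PP$ on a space of paths, with filtration $(\cF_s)_{s\ge0}$, and from nonnegative weights $(\Gamma_t)_{t\ge0}$, and one asks what becomes of
$$\QQ_t:=\frac{\Gamma_t}{\PP[\Gamma_t]}\,.\,\PP$$
for large $t$. (We write $\PP[Z]$ for the integral of $Z$ with respect to $\PP$.) For Brownian motion, Najnudel, Roynette and Yor \cite{NRY} found that the limits given by a large family of weights all have a density with respect to the same $\sigma$-finite measure. Najnudel and Nikeghbali then attached such a measure to every process of the following class, which goes back to Yor.

\begin{definition}
A nonnegative submartingale $X$ is of class $(\Sigma)$ if there is a continuous, adapted, nondecreasing process $L$, with $L_0=0$, such that $X-L$ is a c\`adl\`ag martingale and $dL$ is carried by the zeros of $X$.
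\end{definition}

\noindent
We always work on a canonical space of continuous or c\`adl\`ag paths, with the natural augmentation of its filtration (see \cite{NN2}). This means that the filtration is made right-continuous and that the subsets of the null sets of each $\cF_s$ are added to $\cF_0$. We put $\cF:=\bigvee_{s\ge0}\cF_s$.

\begin{theorem}[\cite{NN1}]\label{all}
Let $X$ be a submartingale of class $(\Sigma)$ on such a space, and let $g:=\sup\{s\ge0:X_s=0\}$, with $\sup\emptyset=0$. There is a unique $\sigma$-finite measure $\cQ$ on $\cF$ such that $\cQ[g=\infty]=0$ and
$$\cQ[F_s\one_{g\le s}]=\PP[F_sX_s]$$
for every $s\ge0$ and every bounded $\cF_s$-measurable variable $F_s$.
\end{theorem}

\noindent
Suppose that $\Gamma_t$ converges $\cQ$-almost everywhere to $\Gamma_\infty$, with $0<\cQ[\Gamma_\infty]<\infty$. We say that $\Gamma$ \emph{has the universal limit} if, for all $s\ge0$ and $\Lambda_s\in\cF_s$,
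$$\QQ_t[\Lambda_s]\underset{t\to\infty}{\longrightarrow}\QQ_\infty[\Lambda_s],
\qquad\text{where}\quad \QQ_\infty:=\frac{\Gamma_\infty}{\cQ[\Gamma_\infty]}\,.\,\cQ.$$
For a recurrent diffusion on $\RR_+$, in natural scale and reflected at zero, let $\nu$ be the L\'evy measure of the inverse local time. The following sufficient conditions are known.
\begin{itemize}
\item Najnudel and Nikeghbali \cite{NN} treat the class (C) of nonincreasing weights which stop varying at the last visit to some interval $[0,a]$. They assume that the speed measure has a continuous density, equivalent to $cx^\beta$ at infinity with $\beta>-1$, and suitably bounded near zero.
\item Profeta \cite{Pro} treats decreasing processes evaluated at the last passage at a given level, when the tail of $\nu$ is regularly varying with index in $(-1,0)$. Under a weaker assumption he obtains a version in which the weights are integrated in time.
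\item Salminen and Vallois \cite{SV} only assume that $\nu$ is subexponential, but their weights are nonincreasing, compactly supported functions of the local time.
\end{itemize}
Profeta, Yano and Yano \cite{PYY} avoid such assumptions, for functions of the local time, by replacing $t$ with a random clock. The situation is similar for L\'evy processes. Deterministic times are treated by Yano, Yano and Yor \cite{YYY} in the symmetric stable case, and by Iba \cite{Iba} for compactly supported Feynman--Kac weights under a regular variation assumption. The general results of Takeda and Yano \cite{TY} use random clocks.

In this article, we give a necessary and sufficient condition on the speed measure for the theorem of \cite{NN} to hold. It is a lower bound on the growth, and it involves no regular variation. Under this condition, we replace the class (C) by a larger class, defined by a domination, and we strengthen the mode of convergence. We also prove the same result for symmetric recurrent L\'evy processes, for which the analogue of the condition turns out to be automatic. We do not treat non-symmetric L\'evy processes.

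Section \ref{setting} contains the precise statements. In Section \ref{hitting}, we estimate the hitting times of zero in a framework which covers both families of processes, and in Section \ref{convergence} we deduce the convergence of the penalisations. The main theorem is proved in Section \ref{proof}, and L\'evy processes are considered in Section \ref{levy}.

\section{The setting and the results}\label{setting}

Let $m$ be a Radon measure on $\RR_+$, and let $M(x):=m([0,x])$. Our assumptions are the following:
\begin{itemize}
\item $m$ charges every nonempty open interval, and $m(\{0\})=0$;
\item $\int_0^\infty x\,m(dx)=\infty$;
\item under $\PP_x$, the canonical process $X$ is the diffusion with generator $\frac{d}{dm}\frac{d}{dx}$, started at $x$ and instantaneously reflected at zero, and $\PP=\PP_{x_0}$ for a fixed $x_0\ge0$.
\end{itemize}
This diffusion is recurrent. It is distributed as the absolute value of the diffusion on $\RR$ in natural scale with the symmetrised speed measure, and by Kotani's theorem \cite{Kot}, the latter is a true martingale if and only if the second assumption holds. Hence this assumption says exactly that $X$ is a submartingale of class $(\Sigma)$, which is needed in order to define $\cQ$ by Theorem \ref{all}.

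The increasing process $L$ of $X$ is its local time at zero. Under $\PP_0$, the process $\tau_\ell:=\inf\{t:L_t>\ell\}$ is a subordinator. We denote its L\'evy measure by $\nu$, and we set
$$N(t):=\nu((t,\infty)),\qquad g^{[a]}:=\sup\{s\ge0:X_s\le a\}.$$
The first class of weights below is that of \cite{NN}.

\begin{definition}
Let $\Gamma$ be a nonnegative adapted process.
\begin{itemize}
\item It is in the class (C) if it is bounded, nonincreasing and c\`adl\`ag, if for some $a>0$ one has $\Gamma_t=\Gamma_{g^{[a]}}$ whenever $t\ge g^{[a]}$, and if $\cQ[\Gamma_\infty]<\infty$.
\item It is in the class (C$^*$) if $\Gamma_t$ converges $\cQ$-almost everywhere to a limit $\Gamma_\infty$, and if $\Gamma\le G$ for a bounded, nonincreasing, adapted process $G$ such that
\begin{equation}\label{dom}
\PP\left[\int_0^\infty G_u\,dL_u\right]<\infty.
\end{equation}
\end{itemize}
\end{definition}

\noindent
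We shall see that (C$^*$) contains (C), and that $\cQ[\Gamma_\infty]<\infty$ for every $\Gamma$ in (C$^*$). The class (C$^*$) also contains $e^{-A_t}$ for every nonnegative continuous additive functional $A$ which does not vanish identically under $\PP_0$, with no condition on its support. Indeed, $\PP[e^{-A_{\tau_\ell}}]$ decays exponentially in $\ell$. An integrability condition of the form \eqref{dom} appears in \cite{Pro}, and the normalisation by $N(t)$ used below appears in \cite{SV,YYY,Pro}.

Here is our main result.

\begin{theorem}\label{main}
For the diffusion described above, the following are equivalent.
\begin{enumerate}
\item[(i)] There exists $K>1$ such that
\begin{equation}\tag{R}\label{R}
\liminf_{x\to\infty}\frac{M(Kx)}{M(x)}>1.
\end{equation}
\item[(ii)] For every $\Gamma$ in the class {\rm(C$^*$)} and every nonnegative function $r(t)=o(t)$,
\begin{equation}\label{strong}
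\sup_{\Lambda\in\cF_{r(t)}}\left|\frac{\PP[\Gamma_t\one_\Lambda]}{N(t)}-\cQ[\Gamma_\infty\one_\Lambda]\right|\underset{t\to\infty}{\longrightarrow}0.
\end{equation}
\item[(iii)] Every $\Gamma$ in the class {\rm(C)} such that $\cQ[\Gamma_\infty]>0$ has the universal limit.
\item[(iv)] For every nonincreasing, right-continuous, integrable function $\phi:\RR_+\to(0,\infty)$, the weight $\Gamma_t=\phi(L_t)$ has the universal limit.
\end{enumerate}
If they fail, there are a function $\phi$ as in {\rm(iv)} and times $t_k\to\infty$ such that, for $\Gamma_t=\phi(L_t)$, the measures $\QQ_{t_k}$ converge to $\PP$ in total variation on $\cF$.
\end{theorem}

\begin{remark}
If $\cQ[\Gamma_\infty]>0$, then \eqref{strong} says that $\PP[\Gamma_t]\sim N(t)\cQ[\Gamma_\infty]$, and that the total variation distance between $\QQ_t$ and $\QQ_\infty$ on $\cF_{r(t)}$ tends to zero. One cannot take $r(t)=ct$ with $c\in(0,1)$. For Brownian motion started at $x_0>0$ and conditioned to avoid zero up to time $t$, the variable $X_{ct}/\sqrt t$ converges in law to a marginal of the meander under $\QQ_t$, and of the three-dimensional Bessel process under $\QQ_\infty$.

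Condition \eqref{R} allows singular measures and measures with atoms. It holds if $M(x)$ lies between two positive multiples of a positive power of $x$ at infinity. It also holds for $m(dx)=e^{2x}dx$, which corresponds to the logarithm of the modulus of a planar Brownian motion reflected outside the unit disc. It fails for all positive recurrent diffusions, and for some null recurrent ones, such as $m(dx)=dx/(1+x)$.
\end{remark}

Now let $Y$ be a symmetric recurrent L\'evy process on $\RR$, started at an arbitrary point, whose characteristic exponent $\Psi$ satisfies $\int_\RR(1+\Psi(\xi))^{-1}d\xi<\infty$. Let $L$ be its occupation density at zero, and let
\begin{equation}\label{hlevy}
h(y):=\frac1{2\pi}\int_\RR\frac{1-\cos(\xi y)}{\Psi(\xi)}\,d\xi.
\end{equation}
By the Tanaka formula of Salminen and Yor \cite{SY}, recalled in Section \ref{levy}, the process $X=h(Y)$ is of class $(\Sigma)$, with increasing process $L$. We define $\cQ$, $N$ and the class (C$^*$) as before.

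\begin{theorem}\label{mainlevy}
For every such L\'evy process, \eqref{strong} holds for all $\Gamma$ in the class {\rm(C$^*$)} and all $r(t)=o(t)$.
\end{theorem}

\begin{remark}
Let $T_0$ be the hitting time of zero. The choice $\Gamma_t=\one_{T_0>t}$ gives, for $y\neq0$, the equivalence $\PP_y[T_0>t]\sim h(y)N(t)$ and the convergence of $\PP_y[\,\cdot\,|\,T_0>t]$ to the $h$-transform of the killed process. Takeda \cite{Tak} records the determination of this limit as an open problem for general L\'evy processes. For estimates of $\PP_y[T_0>t]$, and its asymptotics under regular variation, see Grzywny and Ryznar \cite{GR}.
\end{remark}

It is natural to ask whether, for nonincreasing weights, the assumption $0<\cQ[\Gamma_\infty]<\infty$ is enough. It is not, and condition \eqref{dom} is optimal for dominations by a function of the local time.

\begin{proposition}\label{sharp}
Consider a diffusion satisfying \eqref{R}, or a L\'evy process as in Theorem \ref{mainlevy}. Let $f:\RR_+\to(0,\infty)$ be nonincreasing, right-continuous and not integrable. Then there is a nonincreasing, c\`adl\`ag, adapted process $\Gamma$, with $0\le\Gamma_t\le f(L_t)$ and $0<\cQ[\Gamma_\infty]<\infty$, which does not have the universal limit.
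\end{proposition}

\section{Estimates of the hitting times of zero}\label{hitting}

In this section and the next one, $(Y,\PP_y)$ is a canonical conservative Feller process on $\RR_+$ or $\RR$, and $\PP=\PP_{y_0}$. We assume that zero is regular for itself, that its hitting time $T_0$ is almost surely finite from every starting point, and that the time spent at zero is almost surely null. Let $L$ be a local time at zero. Under $\PP_0$, its inverse $\tau$ is a subordinator without drift or killing. With $\nu$ and $N$ as above, its Laplace exponent is
$$\psi(q)=\int_0^\infty(1-e^{-qv})\,\nu(dv)=q\int_0^\infty e^{-qt}N(t)\,dt,$$
and $\PP_0[\int_0^\infty e^{-qt}dL_t]=1/\psi(q)$. We define
$$I(t):=\int_0^tN(u)\,du=\int_0^\infty(v\wedge t)\,\nu(dv),\qquad J(t):=\frac{I(t)}t,\qquad
h_q(y):=\frac{\PP_y[1-e^{-qT_0}]}{\psi(q)}.$$
We make three assumptions, which will be checked in Sections \ref{proof} and \ref{levy}.
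\begin{enumerate}
\item[(H1)] The function $N$ is strictly positive and convex on $(0,\infty)$.
\item[(H2)] There is a continuous function $h\ge0$, vanishing exactly at zero, such that $h(Y)-L$ is a martingale under every $\PP_y$.
\item[(H3)] One has $h_q\le h$ for all $q>0$. If $I(\infty)=\infty$, then $h_q\to h$ pointwise as $q\to0$.
\end{enumerate}
Then $X:=h(Y)$ is of class $(\Sigma)$, and $\cQ$ is well defined.

The function $J$ decreases to zero, and $N\le J$. The inequalities $\frac12(1\wedge u)\le1-e^{-u}\le1\wedge u$ give
\begin{equation}\label{psiJ}
J(t)/2\le\psi(1/t)\le J(t),
\end{equation}
and, together with (H3),
\begin{equation}\label{upper}
\PP_y[T_0>t]\le\frac{\PP_y[T_0\wedge t]}t\le2h(y)J(t).
\end{equation}
The relevant condition on $\nu$ is that $J$ and $N$ are comparable:
\begin{equation}\tag{T}\label{T}
\text{there exists $\kappa<\infty$ such that $J(t)\le\kappa N(t)$ for all $t\ge1$.}
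\end{equation}
Its elementary consequences are collected in our first lemma.

\begin{lemma}\label{regular}
Condition \eqref{T} holds as soon as, for some $K>1$, one has $I(Kt)\ge2I(t)$ for all large $t$. If \eqref{T} holds, then for $t\ge1$, $K\ge1$ and $0<\delta\le1/2$,
\begin{gather}
I(Kt)\ge K^{1/\kappa}I(t),\label{growth}\\
N(\delta t)\le J(\delta t)\le\kappa N(t)/\delta,\label{doubling}\\
N((1-\delta)t)-N((1+\delta)t)\le32\kappa\delta N(t).\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
If $I(Kt)\ge2I(t)$, then $KtN(t)\ge I(Kt)-I(t)\ge I(t)$. As $J/N$ is continuous on $[1,\infty)$, this proves the first assertion.

Under \eqref{T}, one has $(\log I)'(t)\ge1/(\kappa t)$ for $t\ge1$, whence \eqref{growth}. Since $I$ increases, $J(\delta t)\le J(t)/\delta$, whence \eqref{doubling}. Finally, by convexity, the slopes of $N$ on $[t/2,\infty)$ are bounded in absolute value by $N(t/4)/(t/4)\le16\kappa N(t)/t$. This gives \eqref{osc}.
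\end{proof}

\noindent
Karamata's theorem is not available here. We replace it by a ratio Tauberian lemma, proved by the compactness argument of Feller \cite{Fel1}; see also \cite[Section 2.10]{BGT}. For $f\ge0$, let
$$A_qf:=\frac q{\psi(q)}\int_0^\infty e^{-qu}f(u)\,du.$$
Thus $A_qN=1$, and $A_qf=h_q(y)$ if $f(u)=\PP_y[T_0>u]$.

\begin{lemma}\label{tauber}
Assume \eqref{T}. Let $t_k\to\infty$, let $f_k$ be nonnegative nonincreasing functions, and let $c\in\RR_+$. If $A_{\lambda/t_k}f_k\to c$ for every $\lambda>0$, then $f_k(t_k)/N(t_k)\to c$.
\end{lemma}

\begin{proof}
Consider the measures on $\RR_+$ given by
$$\mu_k(du):=\frac{N(t_ku)}{N(t_k)}\,du,\qquad\mu'_k(du):=\frac{f_k(t_ku)}{N(t_k)}\,du.$$
Since $\psi$ is increasing and concave, their Laplace transforms satisfy, for $t_k\ge1$,
$$\widehat\mu_k(\lambda)=\frac{\psi(\lambda/t_k)}{\lambda N(t_k)}\le\kappa\max(1,1/\lambda),
\qquad\widehat{\mu}'_k(\lambda)=\widehat\mu_k(\lambda)\,A_{\lambda/t_k}f_k.$$
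It is enough to prove the result along any subsequence on which $\mu_k$ converges vaguely, say to $\mu$. By the extended continuity theorem \cite[Section XIII.1]{Fel2}, $\widehat\mu_k\to\widehat\mu$ on $(0,\infty)$, and then $\mu'_k\to c\mu$ vaguely. By \eqref{doubling}, the densities of the $\mu_k$ are uniformly bounded away from the origin, so $\mu$ has no atom in $(0,\infty)$. For $0<\delta\le1/2$, monotonicity gives
$$\mu'_k([1,1+\delta])\le\delta\,\frac{f_k(t_k)}{N(t_k)}\le\mu'_k([1-\delta,1]).$$
By \eqref{osc}, the limits of both extreme terms lie between $c\delta(1-32\kappa\delta)$ and $c\delta(1+32\kappa\delta)$. We divide by $\delta$ and let $\delta\to0$.
\end{proof}

\noindent
For $s\ge0$, we now define
$$d_s:=\inf\{u\ge s:Y_u=0\},\qquad\cQ^s:=\one_{d_s=\infty}\,.\,\cQ.$$
The measures $\cQ^s$ increase to $\cQ$ as $s\to\infty$. For $t\ge s$, one has $\{d_s=\infty\}=\{d_s>t\}\cap\{g\le t\}$. Hence, for every bounded $\cF_t$-measurable variable $F_t$,
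\begin{equation}\label{Qs}
\cQ^s[F_t]=\PP[F_tX_t\one_{d_s>t}].
\end{equation}
In particular $\cQ^s[F_s]=\PP[F_sX_s]$, and $\cQ^s$ has finite mass $\PP[X_s]$. The next lemma describes the paths which avoid zero between the times $s$ and $t$.

\begin{lemma}\label{avoid}
Assume \eqref{T}, and let $s\ge0$ and $r(t)=o(t)$. Then
$$\frac{\PP[F\one_{d_s>t}]}{N(t)}-\cQ^s[F]\underset{t\to\infty}{\longrightarrow}0,$$
uniformly over the $\cF_{r(t)}$-measurable variables $F$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
We can assume that $r(t)\ge s+1$. Let $t_k\to\infty$, let $r_k:=r(t_k)$, and let $F_k$ be $\cF_{r_k}$-measurable with values in $[0,1]$. After extracting a subsequence, $\cQ^s[F_k]$ has a limit $c$, and we have to show that $\PP[F_k\one_{d_s>t_k}]/N(t_k)\to c$.

Let $f_k(u):=\PP[F_k\one_{d_s>r_k+u}]$. By the Markov property,
$$A_qf_k=\PP[F_k\,h_q(Y_{r_k})\one_{d_s>r_k}].$$
Using \eqref{Qs}, $h_q\le h$ and $0\le F_k\le1$, we get
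$$0\le\cQ^s[F_k]-A_qf_k\le\PP[X_s]-\PP[h_q(Y_{r_k})\one_{d_s>r_k}].$$
With $p(v):=\PP[d_s>s+v]$, the last expectation equals
$$\frac q{\psi(q)}\int_0^\infty e^{-qu}p(r_k-s+u)\,du\ \ge\ A_qp-\frac q{\psi(q)}\int_0^{r_k}p(v)\,dv.$$
Here $A_qp=\PP[h_q(Y_s)]$. Moreover, $\int_0^{r_k}p(v)\,dv\le2\PP[X_s]I(r_k)$ by \eqref{upper}, and $q/\psi(q)\le2/I(1/q)$ by \eqref{psiJ}. Therefore
$$0\le\cQ^s[F_k]-A_qf_k\le\PP[(h-h_q)(Y_s)]+4\,\PP[X_s]\,\frac{I(r_k)}{I(1/q)}.$$
Take $q=\lambda/(t_k-r_k)$, with $\lambda>0$ fixed. The second term tends to zero by \eqref{growth}. So does the first, by (H3) and dominated convergence, since \eqref{growth} implies $I(\infty)=\infty$. Lemma \ref{tauber} now gives $f_k(t_k-r_k)/N(t_k-r_k)\to c$. This is the required result, because $N(t_k-r_k)\sim N(t_k)$ by \eqref{osc}.
\end{proof}

\noindent
Let us apply Lemma \ref{avoid} at the times $(1\pm\delta)t$, with $0<\delta\le1/2$, and use \eqref{osc}. For every bounded, nonnegative, $\cF_s$-measurable variable $F_s$, we obtain
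\begin{equation}\label{window}
\limsup_{t\to\infty}\frac{\PP[F_s\one_{(1-\delta)t<d_s\le(1+\delta)t}]}{N(t)}\le32\kappa\delta\,\PP[F_sX_s].
\end{equation}
This estimate allows us to deal with variables which depend on the whole path up to time $t$.

\begin{lemma}\label{contig}
Assume \eqref{T}, and let $s\ge0$. If $(F_t)_{t\ge0}$ is adapted, with values in $[0,1]$, and if $\cQ^s[F_t]\to0$, then $\PP[F_t\one_{d_s>t}]=o(N(t))$.
\end{lemma}

\begin{proof}
By the Markov property at time $t\ge s\vee1$, and by \eqref{upper}, \eqref{doubling} and \eqref{Qs},
$$\PP[F_t\one_{d_s>(1+\delta)t}]\le2J(\delta t)\,\PP[F_tX_t\one_{d_s>t}]\le\frac{2\kappa}\delta N(t)\,\cQ^s[F_t]=o(N(t)).$$
By \eqref{window}, the upper limit of $\PP[F_t\one_{d_s>t}]/N(t)$ is then at most $32\kappa\delta\,\PP[X_s]$, and $\delta$ is arbitrarily small.
\end{proof}

\section{Convergence of the penalisations}\label{convergence}

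As in \cite{NN}, we split the expectation of the weight into three parts. We use the first zero after a fixed time $s$, and we distinguish the events
$$\{d_s>t\},\qquad\{(1-\delta)t<d_s\le t\},\qquad\{d_s\le(1-\delta)t\}.$$
The first two were studied in Section \ref{hitting}. The third is controlled by the following inequalities of Wald's type, which do not require \eqref{T}. For related results on randomly stopped sums with regularly varying tails, see Greenwood and Monroe \cite{GM}.

\begin{lemma}\label{wald}
Let $G$ be a bounded, nonnegative, nonincreasing, adapted process, and let
$$B:=\|G\|_\infty\, h(y_0)+\PP\left[\int_0^\infty G_u\,dL_u\right].$$
Then $\PP[G_sX_s]\le B$ for all $s\ge0$, and $\cQ[G_\infty]\le B$. Moreover, for $s>0$ and $0<v<t$,
\begin{equation}\label{early}
\PP[G_t\one_{d_s\le t-v}]\le J(v)\,\PP\left[\int_s^\infty G_u\,dL_u\right].
\end{equation}
\end{lemma}

\begin{proof}
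For $z>0$, the time $\sigma_z:=\inf\{u\ge0:G_u\le z\}$ is a stopping time, and
\begin{equation}\label{layers}
\int_0^{\|G\|_\infty}L_{s\wedge\sigma_z}\,dz=\int_0^sG_u\,dL_u.
\end{equation}
By optional stopping,
$$\PP[X_s\one_{G_s>z}]\le\PP[X_{s\wedge\sigma_z}]=h(y_0)+\PP[L_{s\wedge\sigma_z}].$$
Integrating in $z$ gives $\PP[G_sX_s]\le B$. Hence $\cQ^s[G_\infty]\le\cQ^s[G_s]\le B$ for all $s$, and $\cQ[G_\infty]\le B$.

Denote the excursion intervals of $Y$ away from zero, after $T_0$, by $(\gamma,\gamma+\zeta_\gamma)$. If $d_s\le t-v$, then $[t-v,t]$ is covered, up to a Lebesgue null set, by those intervals for which $s\le\gamma\le t$. Each of them covers a length at most $\zeta_\gamma\wedge v$. Consequently
$$v\,G_t\one_{d_s\le t-v}\le\sum_{\gamma\ge s}G_{\gamma-}\,(\zeta_\gamma\wedge v).$$
The process $G_{u-}\one_{u\ge s}$ is predictable, and $L$ is continuous. By the compensation formula of excursion theory \cite[Chapter IV]{Ber}, the expectation of the right-hand side is $I(v)\,\PP[\int_s^\infty G_u\,dL_u]$. This proves \eqref{early}.
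\end{proof}

\noindent
In particular, $\cQ[\Gamma_\infty]<\infty$ for every $\Gamma$ in the class (C$^*$). We can now prove the general convergence result.

\begin{proposition}\label{general}
Under {\rm(H1)--(H3)} and \eqref{T}, the convergence \eqref{strong} holds for every $\Gamma$ in the class {\rm(C$^*$)} and every $r(t)=o(t)$.
\end{proposition}

\begin{proof}
We can assume that $\Gamma\le G\le1$ and, after replacing $r(t)$ by $r(t)\vee\sqrt t$, that $r(t)\to\infty$. Fix $s>0$. Since $\cQ^s$ is finite, both $\Gamma_t$ and $\Gamma_{r(t)}$ tend to $\Gamma_\infty$ in $L^1(\cQ^s)$. By Lemma \ref{contig},
$$\PP\big[\,|\Gamma_t-\Gamma_{r(t)}|\,\one_{d_s>t}\big]=o(N(t)).$$
Lemma \ref{avoid}, applied to $F=\Gamma_{r(t)}\one_\Lambda$, then gives
$$\sup_{\Lambda\in\cF_{r(t)}}\left|\frac{\PP[\Gamma_t\one_\Lambda\one_{d_s>t}]}{N(t)}-\cQ^s[\Gamma_\infty\one_\Lambda]\right|\underset{t\to\infty}{\longrightarrow}0.$$
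On the other hand, for $0<\delta\le1/2$ and $t\ge s$,
$$\PP[\Gamma_t\one_{d_s\le t}]\le\PP[G_t\one_{d_s\le(1-\delta)t}]+\PP[G_s\one_{(1-\delta)t<d_s\le t}].$$
We bound the first term by \eqref{early} and \eqref{doubling}, and the second by \eqref{window} and Lemma \ref{wald}. It follows that the upper limit of the left-hand side of \eqref{strong} is at most
$$\cQ[\Gamma_\infty\one_{d_s<\infty}]+\frac\kappa\delta\,\PP\left[\int_s^\infty G_u\,dL_u\right]+32\kappa\delta B.$$
The first two terms tend to zero as $s\to\infty$. We conclude by letting $\delta\to0$.
\end{proof}

\noindent
We prove Proposition \ref{sharp} under the same assumptions, namely (H1)--(H3) and \eqref{T}. The next two sections show that they hold in both cases of its statement.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $F(t):=\PP_0[f(1+L_t)]$, which is nonincreasing in $t$. The compensation formula, applied to the excursion straddling $t$, gives
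$$F(t)\ge\PP_0\left[\int_0^tf(1+L_u)N(t-u)\,dL_u\right]\ge N(t)\,\PP_0\left[\int_0^{L_t}f(1+\ell)\,d\ell\right].$$
Hence $F(t)/N(t)\to\infty$. Choose a continuous function $\varepsilon:\RR_+\to(0,1]$, decreasing to zero so slowly that $\varepsilon(t)F(t)/N(t)\to\infty$, and set
$$\Gamma_t:=\tfrac12f(L_t)\big(\one_{L_t<1}+\varepsilon(t)\big).$$
Then $\Gamma_\infty=\frac12f(L_\infty)\one_{L_\infty<1}$. Its integral under $\cQ$ is finite, by Lemma \ref{wald} applied to $\one_{L_t<1}$. It is positive, because $\cQ^s[L_\infty<1]=\PP[X_s\one_{L_s<1}]>0$ for almost every small $s>0$.

Choose $s$ such that $\Lambda:=\{\tau_1\le s\}$ has probability $p>0$ under $\PP$. Clearly $\QQ_\infty[\Lambda]=0$. For $t\ge s$, the strong Markov property at $\tau_1$ gives
$$2\PP[\Gamma_t\one_\Lambda]\ge p\,\varepsilon(t)F(t),\qquad
2\PP[\Gamma_t]\le2f(0)\PP[L_{t/2}\le1]+\varepsilon(t)F(t/2).$$
By Proposition \ref{general} and \eqref{doubling}, $\PP[L_{t/2}\le1]=O(N(t))=o(\varepsilon(t)F(t))$. Since $F(t)\ge N(t)\ge I(1)/(\kappa t)$ for large $t$, there are arbitrarily large $t$ with $F(t/2)\le3F(t)$. Therefore $\limsup_{t\to\infty}\QQ_t[\Lambda]\ge p/3$.
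\end{proof}

\section{Proof of the main theorem}\label{proof}

We return to the diffusion of Section \ref{setting}, with $Y=X$ and $h(x)=x$. Assumption (H2) was checked there. We use three classical facts (see \cite{KW}, \cite{SVY} and \cite[Chapter 15]{SSV}):
\begin{itemize}
\item the measure $\nu$ has a nonzero completely monotone density, which gives (H1);
\item the It\^o measure of the excursions which reach $x>0$ is $1/x$;
\item the decreasing function $\Phi_q(x):=\PP_x[e^{-qT_0}]$ satisfies
\begin{equation}\label{SL}
\Phi_q(x)=1-\psi(q)x+q\int_{[0,x]}(x-z)\Phi_q(z)\,m(dz).
\end{equation}
\end{itemize}
Equation \eqref{SL} gives
$$x-\frac q{\psi(q)}\,xM(x)\le h_q(x)\le x.$$
Since $\psi(q)/q\to I(\infty)$ as $q\to0$, assumption (H3) holds. The first step is to express \eqref{T} in terms of the speed measure.

\begin{lemma}\label{RT}
Conditions \eqref{R} and \eqref{T} are equivalent.
\end{lemma}

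\begin{proof}
We first prove a form of Kac's inequality for strings (compare \cite{KW}). As $\Phi_q\ge0$, \eqref{SL} gives $\psi(q)\le1/x+qM(x)$. As the right derivative of $\Phi_q$ is nonpositive, it also gives
$$\psi(q)\ge q\int_{[0,x]}\Phi_q\,dm\ge qM(x)\Phi_q(x)\ge qM(x)\big(1-x\psi(q)\big).$$
Thus $\psi(q)\ge qM(x)/(1+qxM(x))$. By \eqref{psiJ}, for all $x,t>0$,
\begin{equation}\label{kac}
\tfrac12\min\big(M(x),t/x\big)\le I(t)\le2\big(M(x)+t/x\big).
\end{equation}

Assume \eqref{R}. After replacing $K$ by one of its powers, $M(Kx)\ge16M(x)$ for large $x$. For $t$ large, let $x:=\inf\{z:zM(z)\ge t\}$. This point is also large, and $M(x-)\le t/x\le M(x)$. The upper bound in \eqref{kac}, taken at points increasing to $x$, gives $I(t)\le4t/x$. The lower bound, taken at the point $Kx$, gives $I(16Kt)\ge8t/x$. Hence \eqref{T} holds by Lemma \ref{regular}.

Conversely, assume \eqref{T}, and let $t:=xM(x)$ with $x$ large. By \eqref{kac} and \eqref{growth},
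$$\tfrac12K^{1/\kappa}M(x)\le K^{1/\kappa}I(t)\le I(Kt)\le2\big(M(Kx)+M(x)\big).$$
This gives \eqref{R} as soon as $K^{1/\kappa}>8$.
\end{proof}

\noindent
The second step is to compare the two classes of weights.

\begin{lemma}\label{inclusion}
The class {\rm(C)} is contained in the class {\rm(C$^*$)}.
\end{lemma}

\begin{proof}
Let $\Gamma$ be in (C), with level $a$, and let $E_t:=\{X_u>a\text{ for all }u\ge t\}$. We need the identity
\begin{equation}\label{levela}
\cQ[F_t\one_{E_t}]=\PP[F_t(X_t-a)_+]
\end{equation}
for bounded $\cF_t$-measurable $F_t$, which is also used in \cite{NN}. To prove it, let $\sigma:=\inf\{u\ge t:X_u\le a\}$, so that $\sigma\le d_t$ and $E_t=\{\sigma=\infty\}$. The process $(X_{u\wedge d_t})_{u\ge t}$ is a martingale. By \eqref{Qs} and optional stopping, for $u\ge t$,
$$\cQ^t[F_t\one_{\sigma\le u}]=\PP[F_t\one_{\sigma\le u}X_{u\wedge d_t}]=\PP[F_t\one_{\sigma\le u}(X_t\wedge a)].$$
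We let $u\to\infty$ and subtract the result from $\cQ^t[F_t]=\PP[F_tX_t]$, which gives \eqref{levela}.

For $s<t$, one has $\Gamma_s=\Gamma_t=\Gamma_\infty$ on $E_s$. By \eqref{levela},
$$\PP\big[(\Gamma_s-\Gamma_t)\one_{\{X>a\text{ on }[s,t]\}}(X_t-a)_+\big]=\cQ[(\Gamma_s-\Gamma_t)\one_{E_s}]=0.$$
Taking $s$ and $t$ rational, we see that, $\PP$-almost surely, $\Gamma$ is constant near every $u>0$ such that $X_u>a$. Let $\sigma_z:=\inf\{u\ge0:\Gamma_u\le z\}$. Then $X_{\sigma_z}\le a\vee x_0$ almost surely on $\{\sigma_z<\infty\}$, and so
$$\PP[L_{t\wedge\sigma_z}]=\PP[X_{t\wedge\sigma_z}]-x_0\le a+\PP[(X_t-a)_+\one_{\Gamma_t>z}].$$
Integrating in $z$ as in \eqref{layers}, and using \eqref{levela} again, we obtain
$$\PP\left[\int_0^t\Gamma_u\,dL_u\right]\le a\|\Gamma\|_\infty+\cQ[\Gamma_t\one_{E_t}]\le a\|\Gamma\|_\infty+\cQ[\Gamma_\infty].$$
Hence \eqref{dom} holds with $G=\Gamma$.
\end{proof}

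\noindent
The last step is the construction of a counterexample.

\begin{proposition}\label{counter}
If \eqref{T} fails, there are a nonincreasing, right-continuous, integrable function $\phi:\RR_+\to(0,\infty)$, times $t_k\to\infty$ and constants $w_k>0$ such that $\phi(L_{t_k})/w_k\to1$ in $L^1(\PP)$.
\end{proposition}

\begin{proof}
We claim that for all $r,\ell>0$,
\begin{equation}\label{twotails}
\PP[L_{4r}\ge\ell]\le\frac{8e}{\ell J(r)},\qquad
\PP[L_{4r}<\ell]\le(x_0+\ell)N(r)+\ell^2J(r)^2.
\end{equation}
The first bound is Markov's inequality, since
$$\PP[L_{4r}]\le e\,\PP_0\left[\int_0^\infty e^{-u/(4r)}dL_u\right]=\frac e{\psi(1/(4r))}\le\frac{2e}{J(4r)}\le\frac{8e}{J(r)}.$$
For the second, we start from
$$\PP[L_{4r}<\ell]\le\PP[T_0>r]+\PP_0[\tau_\ell>3r].$$
The Markov property of the It\^o measure at the hitting time of $x_0$ gives $\PP[T_0>r]\le x_0N(r)$; this is trivial if $x_0=0$. Let $\widetilde\tau$ be the subordinator obtained from $\tau$ by removing the jumps larger than $r$. Then $\PP_0[\tau_\ell\ne\widetilde\tau_\ell]\le\ell N(r)$. When $\widetilde\tau$ first exceeds $r$, its value is at most $2r$. By the strong Markov property and Markov's inequality,
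$$\PP_0[\widetilde\tau_\ell>3r]\le\PP_0[\widetilde\tau_\ell>r]^2\le\big(\ell J(r)\big)^2.$$
This proves \eqref{twotails}.

Since \eqref{T} fails, $\liminf_{r\to\infty}N(r)/J(r)=0$. As $J(r)\to0$, it follows from \eqref{twotails} that
$$\liminf_{r\to\infty}\frac{\PP[L_{4r}<\ell]}{J(r)}=0\qquad\text{for every }\ell>0.$$
We can therefore choose $r_1=1$, and then $r_k\ge k$ by induction, so that the quantities
$$t_k:=4r_k,\qquad\ell_k:=k/J(r_k),\qquad w_k:=2^{-k}J(r_k)$$
satisfy, for $k\ge2$,
$$J(r_k)\le J(r_{k-1})/k,\qquad\PP[L_{t_k}<\ell_{k-1}]\le2^{-k}w_k.$$
The sequence $(\ell_k)$ increases to infinity, and $\sum_{j>k}w_j\le w_k/k$. Define
$$\phi:=\sum_{k\ge1}w_k\one_{[0,\ell_k)}.$$
This function is finite, positive, nonincreasing and right-continuous, and its integral is $\sum_kk2^{-k}<\infty$. The quantity $|\phi/w_k-1|$ is bounded by $\phi(0)/w_k$ on $[0,\ell_{k-1})$, by $1/k$ on $[\ell_{k-1},\ell_k)$, and by $1$ on $[\ell_k,\infty)$. Using the first bound in \eqref{twotails}, we get
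$$\PP\left[\left|\frac{\phi(L_{t_k})}{w_k}-1\right|\right]\le2^{-k}\phi(0)+\frac1k+\frac{8e}k,$$
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{RT} and Proposition \ref{general} show that (i) implies (ii). By Lemma \ref{inclusion}, (ii) implies (iii): one divides the limit obtained for $\Lambda_s$ by the limit obtained for the whole space.

Let $\phi$ be as in (iv). The process $\phi(L_t)$ is bounded, nonincreasing, c\`adl\`ag, and constant after $g$. By Lemma \ref{wald},
$$\cQ[\phi(L_\infty)]\le x_0\phi(0)+\int_0^\infty\phi(\ell)\,d\ell<\infty,$$
so this process is in the class (C). Moreover $\cQ[\phi(L_\infty)]>0$, because $\cQ\neq0$ and $L_\infty=L_g$ is finite $\cQ$-almost everywhere. Hence (iii) implies (iv).

Finally, suppose that (i) fails. By Lemma \ref{RT} and Proposition \ref{counter}, there is a function $\phi$ as in (iv) for which $\QQ_{t_k}\to\PP$ in total variation on $\cF$. If $\phi(L_t)$ had the universal limit, then $\QQ_\infty$ and $\PP$ would agree on every $\cF_s$, hence on $\cF$. This is impossible, since $g$ is finite under $\QQ_\infty$ and infinite under $\PP$. Thus (iv) fails, and the last assertion is proved as well.
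\end{proof}

\section{The case of symmetric L\'evy processes}\label{levy}

By Proposition \ref{general}, Theorem \ref{mainlevy} follows once we check the assumptions of Section \ref{hitting}, including \eqref{T}. We use the following facts from \cite[Chapters II and V]{Ber}. The resolvent has the bounded continuous density
$$u_q(y)=\frac1{2\pi}\int_\RR\frac{\cos(\xi y)}{q+\Psi(\xi)}\,d\xi,$$
so that no time is spent at zero. The point zero is regular for itself, and
$$\PP_y[e^{-qT_0}]=\frac{u_q(y)}{u_q(0)},\qquad\PP_y\left[\int_0^\infty e^{-qt}dL_t\right]=u_q(y),\qquad\psi(q)=\frac1{u_q(0)}.$$

The exponent $\Psi$ tends to infinity at infinity, by the Riemann--Lebesgue lemma applied to $u_1$. It does not vanish outside zero, since otherwise it would be periodic. By the L\'evy--Khintchine formula, it is bounded below by a positive multiple of $\xi^2$ near zero. Hence the function $h$ of \eqref{hlevy} is finite and continuous, and it vanishes only at zero. As $q$ decreases to zero, $h_q(y)=u_q(0)-u_q(y)$ increases to $h(y)$, which gives (H3). By recurrence, $u_q(0)\to\infty$. Thus $\PP_y[e^{-qT_0}]=1-h_q(y)/u_q(0)\to1$, and $T_0$ is almost surely finite.

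By the Markov property, $e^{-qt}u_q(Y_t)+\int_0^te^{-qv}dL_v$ is a martingale. Subtracting it from $u_q(0)$, we obtain the martingale
$$e^{-qt}h_q(Y_t)+(1-e^{-qt})u_q(0)-\int_0^te^{-qv}dL_v.$$
By dominated convergence, $qu_q(0)\to0$ as $q\to0$. Taking expectations and using monotone convergence, we find that $h(Y_t)$ is integrable. The martingale above then converges in $L^1$ to $h(Y_t)-L_t$. This is the Tanaka formula of \cite{SY}, and it gives (H2).

The formula for $u_q(0)$ shows that it is a Stieltjes function of $q$. By \cite[Theorem 7.3]{SSV}, its reciprocal $\psi$ is a complete Bernstein function. This means that $\nu$ has a completely monotone density, and (H1) follows.

It remains to prove \eqref{T}. Since $1-\cos2\theta\le4(1-\cos\theta)$, one has $\Psi(2\xi)\le4\Psi(\xi)$. Therefore
$$u_{4q}(0)=\frac1{2\pi}\int_\RR\frac{2\,d\xi}{4q+\Psi(2\xi)}\ge\frac12\,u_q(0),$$
that is, $\psi(4q)\le2\psi(q)$. By \eqref{psiJ}, for every $t>0$,
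$$I(16t)\ge16t\,\psi\big(1/(16t)\big)\ge4t\,\psi(1/t)\ge2I(t).$$
Condition \eqref{T} follows from Lemma \ref{regular}, and Theorem \ref{mainlevy} is proved. \qed

\end{document}
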